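\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calP}{\mathcal P}

\title{A Simple $13/9$-Approximation for Weighted Completion Time\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizing total weighted completion time on unrelated machines admits a randomized $1.45$-approximation [Im and Li SODA 2023]. We give a short proof of this theorem, with the ratio $13/9<1.45$ and a deterministic algorithm. We solve a polynomial-size LP, group the jobs by weight into powers of two, and round each group by an ordinary bipartite matching. No negative correlation scheme, iterative rounding, random shift or numerical computation is needed. The analysis is one variance bound with two cases.
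\end{abstract}

\section{Introduction}

In unrelated machine scheduling, each job $j$ of a set $J$ must run without interruption on one machine of a set $M$. It takes time $p_{ij}$ on machine $i$, and a machine runs one job at a time. Job $j$ has a weight $w_j$, and we wish to minimize $\sum_j w_jC_j$, where $C_j$ is the time at which $j$ finishes. The problem is written $R||\sum_j w_jC_j$.

A ratio of $1.5$ is easy to obtain, but the known ways of going below it take considerably more work. The purpose of this paper is to reach $1.45$ by an argument that can be checked by hand in full.

\subsection{Previous Work}

\noindent{\bf Strong Negative Correlation.}\
Assigning jobs independently according to a suitable relaxation gives ratio $1.5$ or $1.5+\epsilon$ \cite{SS02,Sku01,SeS99}, and independent rounding can do no better. Bansal, Srinivasan and Svensson \cite{BSS} obtained $1.5-10^{-7}$. Their rounding correlates all pairs of jobs on a machine non-positively, and selected pairs strongly negatively. The same approach led to the ratios $1.5-1/6000$ \cite{Li20} and $1.488$ \cite{IS20}, and then to the $1.45$ of Im and Li \cite{IL23}. Later schemes gave $1.398$ \cite{Har24} and $1.387$ \cite{HLRV26}. Each proof in this line needs both a correlation scheme and a substantial analysis of what the scheme saves.

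\medskip
\noindent{\bf Iterative Rounding.}\
The work closest to ours is the $(1.36+\epsilon)$-approximation of Li \cite{Li25}. It divides the jobs into randomly shifted geometric classes by weight and rounds the classes independently. Inside a class, an iterative procedure maintains a relaxed form of non-positive correlation. Tong and Xu \cite{TX26} sharpened the analysis to $1.3168+\epsilon$, the best ratio we know of. Both analyses end with a certificate checked by computer.

\subsection{Our Results}

\begin{theorem}[Sections~\ref{sec:rounding}--\ref{sec:analysis}]\label{thm:main}
The problem $R||\sum_j w_jC_j$ has a deterministic polynomial-time $13/9$-approximation algorithm.
\end{theorem}

As $13/9=1.444\ldots$, this implies the main theorem of Im and Li \cite[Theorem 1.1]{IL23}. Our contribution is the proof; we do not improve the best known ratio. The only results used without proof are Smith's rule, the polynomial-time solvability of linear programs, and the decomposition of a fractional bipartite matching into matchings.

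\subsection{Our Techniques}

The cost of a machine is a non-negative combination of terms $W^2+\sum_j w_j^2$, one for each prefix of the jobs in reverse Smith order. Here $j$ ranges over the jobs of the prefix that the machine receives, and $W$ is their total weight. If the rounding preserves marginals, the only quantity left to control is $\Var[W]$. We round the weight classes $[2^k,2^{k+1})$ independently, so the variance is a sum over classes. Inside a class we ask only that the \emph{number} of jobs a machine receives from each prefix be its fractional value, rounded up or down.

The new observation is that this suffices, however the jobs of a class are correlated. If the fractional number exceeds $1$, the machine always receives a job of the class. The weight it receives from the class then varies by a factor of at most $4$, which already makes the variance small enough. Otherwise the machine receives at most one job, so we know the variance exactly. In this case the LP pays for it in all but four classes, and each of the four leaves only a small excess.

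Several ingredients come from earlier work. The prefix-by-prefix comparison is used in \cite{BSS,Li25}. Rounding weight classes independently, and saving the square of a class's fractional weight by selecting at most one job, are ideas of Li \cite{Li25}. The matching is that of Shmoys and Tardos \cite{ST93}, applied to one class at a time and with buckets filled by Smith ratio instead of size. The inequality behind our LP and its proof appear in \cite{TX26} as a bound on the configuration LP, and that paper also bounds the saving by a tangent line, as we do. The inequality is a form of the water-filling bound of Feng, Hu and Li \cite{FHL26} (see also \cite{ASV26}), from whom we take the idea of discretizing the water level to get a compact LP.

\subsection{Other Related Work}

The problem is APX-hard \cite{HSW01}. A single random Shmoys--Tardos matching gives a $1.21$-approximation when the Smith ratios are uniform \cite{KST17}. It also underlies the second result of \cite{IL23}, on $L_k$-norms of loads, which is reproved in \cite{FHL26} and is not treated here. The negative correlation algorithms extend to a more general problem with machine-dependent weights $w_{ij}$. Our proof, like those of \cite{Li25,TX26}, is for the standard problem with weights $w_j$, which is the one stated in \cite{IL23}.

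\subsection{Organization of the Paper}

Section~\ref{sec:rounding} gives the rounding procedure, Section~\ref{sec:algorithm} the LP and the scheduling algorithm, and Section~\ref{sec:analysis} the proof of Theorem~\ref{thm:main}. Throughout, $a_+=\max\{a,0\}$ and $w(S)=\sum_{j\in S}w_j$.

\section{Rounding Algorithm with Balanced Prefixes}\label{sec:rounding}

Suppose that $J$ is partitioned into classes $J_0,J_1,\dots$, and that every machine $i$ has an ordered list of distinct jobs. Let $\calP_i$ be the family of non-empty prefixes of this list, viewed as sets. Let $x\in[0,1]^{M\times J}$ be a rational vector with $\sum_i x_{ij}=1$ for every $j$, and with $x_{ij}=0$ unless $j$ is on the list of $i$.

\begin{theorem}\label{thm:rounding}
One can efficiently sample an assignment $\sigma:J\to M$ with the following properties.
\begin{enumerate}[label=(\ref*{thm:rounding}\alph*),leftmargin=*,itemsep=0pt]
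\item\label{p:marginal} {\bf (Marginals)} $\Pr[\sigma(j)=i]=x_{ij}$ for all $i$ and $j$.
\item\label{p:independent} {\bf (Independent Classes)} The restrictions of $\sigma$ to the classes are independent. Each is drawn from an explicitly computed distribution with support of polynomial size.
\item\label{p:balanced} {\bf (Balanced Prefixes)} For all $i$, $k$ and $P\in\calP_i$, machine $i$ always receives $\lfloor m\rfloor$ or $\lceil m\rceil$ jobs of $P\cap J_k$, where $m=\sum_{j\in P\cap J_k}x_{ij}$.
\end{enumerate}
\end{theorem}

We use the Birkhoff--von Neumann theorem in the following form (see \cite[Chapter 18]{Sch03}). Suppose that non-negative rational values $y_e$ on the edges of a bipartite graph sum to at most $1$ at every vertex. Then one can compute in polynomial time a distribution over polynomially many matchings in which each edge $e$ appears with probability $y_e$. In particular, a vertex at which the sum equals $1$ is always matched.

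\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Perform the following two steps independently for each class $J_k$.

\medskip
\noindent{\bf Step 1: Filling Buckets.}\
For each machine $i$, lay out the jobs of $J_k$ on its list, in list order, as consecutive intervals of lengths $x_{ij}$ starting at $0$. For $t=1,\dots,|J|$, create a \emph{bucket} $(i,t)$. If the interval of $j$ overlaps $[t-1,t)$ in positive length, join $j$ to $(i,t)$ by an edge whose $y$-value is that length. The values sum to $1$ at each job and to at most $1$ at each bucket.

\medskip
\noindent{\bf Step 2: Sampling a Matching.}\
Draw a matching with edge probabilities $y$. Every job $j\in J_k$ is matched, and we let $\sigma(j)$ be the machine of its bucket.

\medskip
Properties \ref{p:marginal} and \ref{p:independent} hold by construction. For \ref{p:balanced}, note that the jobs of $P\cap J_k$ occupy exactly $[0,m)$ on machine $i$. The first $\lfloor m\rfloor$ buckets of $i$ are therefore always matched, and only to these jobs. No bucket of $i$ beyond the first $\lceil m\rceil$ is adjacent to any of them.
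\end{proof}

\section{Scheduling Algorithm Based on a Compact LP}\label{sec:algorithm}

As in \cite{IL23}, we have $w_j\in\Z_{>0}$ and $p_{ij}\in\Z_{>0}\cup\{\infty\}$. We assume that every job has a finite processing time on some machine. The list of machine $i$ consists of the jobs with $p_{ij}<\infty$, in non-increasing order of $p_{ij}/w_j$, with ties broken arbitrarily. Smith's rule \cite{Smi56} says that any set of jobs on $i$ is scheduled optimally by running it in the reverse of this order, without idle time.

Let $r_1\ge\dots\ge r_n$ be the ratios $p_{ij}/w_j$ along the list of $i$, and let $r_{n+1}=0$. For the prefix $P$ of length $\ell$, put $d_{iP}=(r_\ell-r_{\ell+1})/2\ge0$. The next identity is standard.

\begin{lemma}\label{lem:cost}
A set $S$ of jobs from the list of $i$, scheduled by Smith's rule, has cost
\[
\sum_{P\in\calP_i}d_{iP}\Big(w(S\cap P)^2+\sum_{j\in S\cap P}w_j^2\Big).
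\]
\end{lemma}
\begin{proof}
Name the jobs $1,\dots,n$ along the list, and let $j,j'$ range over $S$. The cost is
\[
\sum_{j\le j'}w_jp_{ij'}=\sum_{j\le j'}w_jw_{j'}r_{j'}=\sum_{\ell=1}^n(r_\ell-r_{\ell+1})\sum_{j\le j'\le\ell}w_jw_{j'},
\]
and twice the inner sum is $(\sum_{j\le\ell}w_j)^2+\sum_{j\le\ell}w_j^2$.
\end{proof}

Let $H$ consist of $0$ and all numbers $\frac13(\frac76)^t$, $t\in\Z_{\ge0}$, that are at most $w(J)$. Our LP has assignment variables $x_{ij}\ge0$, fixed to $0$ when $p_{ij}=\infty$. It also has variables $z_{iP}$, which stand for the terms $w(S\cap P)^2$.
\begin{align}
\min\quad&\sum_{i\in M}\sum_{P\in\calP_i}d_{iP}\Big(z_{iP}+\sum_{j\in P}w_j^2x_{ij}\Big)\label{LP}\\
\text{s.t.}\quad&\sum_{i\in M}x_{ij}=1&&\forall j\in J,\label{LP:assign}\\
&z_{iP}\ge 2h\sum_{j\in P}w_jx_{ij}-h^2+\sum_{j\in P}(w_j-h)_+^2\,x_{ij}&&\forall i\in M,\ P\in\calP_i,\ h\in H.\label{LP:level}
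\end{align}
Since $|H|=O(1+\log w(J))$, the LP has polynomial size and can be solved exactly.

\begin{lemma}\label{lem:valid}
The value of LP \eqref{LP} is at most the cost of an optimal schedule.
\end{lemma}
\begin{proof}
Let $x$ be the $0/1$ vector of an optimal assignment. Given $i$ and $P$, let $T$ be the set of jobs of $P$ assigned to $i$, and put $z_{iP}=w(T)^2$. By Lemma~\ref{lem:cost}, the objective equals the optimal cost. Constraint \eqref{LP:level} reads
\[
(w(T)-h)^2\ge\sum_{j\in T}(w_j-h)_+^2.
\]
This is trivial if no weight in $T$ exceeds $h$. Otherwise $w(T)-h\ge\sum_{j\in T}(w_j-h)_+$, and squaring proves it.
\end{proof}

\subsection{Description of the Scheduling Algorithm}

\noindent{\bf Step 1: Solving the LP.}\ Compute an optimal solution $(x,z)$ of LP \eqref{LP}.

\medskip
\noindent{\bf Step 2: Rounding the Classes.}\ Apply Theorem~\ref{thm:rounding} to $x$, with the lists above and the classes $J_k=\{j:2^k\le w_j<2^{k+1}\}$, to get $\sigma$.

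\medskip
\noindent{\bf Step 3: Sequencing.}\ Run the jobs $\sigma^{-1}(i)$ on each machine $i$ by Smith's rule.

\subsection{Comparison to the Algorithms of Im and Li \cite{IL23} and Li \cite{Li25}}

Im and Li solve a time-indexed LP and group its variables by a random grid and random offsets. Their correlation scheme pairs candidate edges and cuts the resulting paths and cycles into segments. The saving is then integrated over the random parameters, and several functions are bounded numerically. Li solves the configuration LP by the approximation scheme of \cite{SW13}, shifts the classes at random, and rounds along cycles and paths of marked and unmarked edges. That proof must establish integrality and correlation invariants for the procedure, and it leaves the final inequality to a computer.

Here the LP is explicit, the classes are fixed, and any decomposition into matchings will do. In particular, two jobs of a class may be positively correlated on a machine.

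\section{Analysis of the Scheduling Algorithm}\label{sec:analysis}

Fix a machine $i$ and a prefix $P\in\calP_i$. Write $x_j=x_{ij}$, and let $X_j$ be the indicator of $\sigma(j)=i$. Define
\[
W=\sum_{j\in P}w_jX_j,\qquad \mu=\E[W]=\sum_{j\in P}w_jx_j,\qquad Q=\sum_{j\in P}w_j^2x_j.
\]
Our goal is the inequality
\begin{equation}\label{eq:goal}
\E[W^2]+Q\le\tfrac{13}{9}\,(z_{iP}+Q).
\end{equation}
We use only one of the constraints \eqref{LP:level}. Let $h$ be the largest element of $H$ with $h\le\mu$, and let $D=\sum_{j\in P}(w_j-h)_+^2\,x_j$. The constraint for this $h$ is
\begin{equation}\label{eq:z}
z_{iP}\ge 2h\mu-h^2+D.
\end{equation}

\subsection{Bounding the Variance}

We start with an inequality for a single job.

\begin{claim}\label{clm:job}
For $w>0$, the quantity $\frac59w^2-(w-h)_+^2$ is at most $\frac23hw$. If $w\notin(h/2,3h)$, it is at most $\frac13hw$.
\end{claim}
\begin{proof}
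For $w\le h$ the quantity is at most $\frac23w^2$, which gives both bounds. For $w>h$ it equals $\frac23hw-(\frac23w-h)^2$. If moreover $w\ge3h$, then $\frac23w-h\ge\frac13w\ge h$, so the square is at least $\frac13hw$.
\end{proof}

\begin{lemma}\label{lem:variance}
$\Var[W]\le\frac49Q+D+\frac13\mu^2+\frac19h^2$.
\end{lemma}
\begin{proof}
Let $W_k,\mu_k,Q_k,D_k$ be the sums defining $W,\mu,Q,D$, restricted to $j\in P\cap J_k$. Let $m_k=\sum_{j\in P\cap J_k}x_j$. Call class $k$ \emph{critical} if $[2^k,2^{k+1})$ meets $(h/2,3h)$. The latter interval contains at most three powers of two, so at most four classes are critical. We show that
\begin{equation}\label{eq:class}
\Var[W_k]\le\tfrac49Q_k+D_k+\tfrac13\mu\mu_k+
\begin{cases}h^2/36&\text{if $k$ is critical,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The $W_k$ are independent by \ref{p:independent}, so summing \eqref{eq:class} over $k$ proves the lemma.

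\medskip
\noindent{\bf Case 1: $m_k\le1$.}\
By \ref{p:balanced}, machine $i$ receives at most one job of $P\cap J_k$. Hence $\E[W_k^2]=Q_k$ and $\Var[W_k]=Q_k-\mu_k^2$. Apply Claim~\ref{clm:job} to each $w_j$, multiply by $x_j$ and sum over $j\in P\cap J_k$. For a non-critical class this gives
\[
Q_k\le\tfrac49Q_k+D_k+\tfrac13h\mu_k,
\]
and \eqref{eq:class} follows from $h\le\mu$. For a critical class the right side has a second term $\frac13h\mu_k$, and we also use $\frac13h\mu_k-\mu_k^2\le h^2/36$.

\medskip
\noindent{\bf Case 2: $m_k>1$.}\
Let $q=\lfloor m_k\rfloor\ge1$ and $A=2^kq$. By \ref{p:balanced}, machine $i$ receives $q$ or $q+1$ jobs of $P\cap J_k$, so $A\le W_k\le(2+\frac2q)A$. We claim that every outcome satisfies
\begin{equation}\label{eq:range}
(W_k-A)(W_k-3A)\le\tfrac38\sum_{j\in P\cap J_k}w_j^2X_j.
\end{equation}
If $W_k\le3A$, the left side is non-positive. Otherwise $q=1$, so $W_k\le4A$ and the left side is at most $\frac34W_k\cdot\frac14W_k$. Moreover $W_k$ is then a sum of at most two weights, so $W_k^2\le2\sum_{j\in P\cap J_k}w_j^2X_j$. This proves \eqref{eq:range}. Taking expectations, we get
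\[
\Var[W_k]\le\tfrac38Q_k-(\mu_k-A)(\mu_k-3A)=\tfrac38Q_k+\tfrac13\mu_k^2-\tfrac13(2\mu_k-3A)^2.
\]
Since $\frac38\le\frac49$ and $\mu_k\le\mu$, this implies \eqref{eq:class}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:variance}, we have $\E[W^2]+Q\le\frac{13}9Q+D+\frac43\mu^2+\frac19h^2$. Together with \eqref{eq:z}, this gives
\[
13(z_{iP}+Q)-9\big(\E[W^2]+Q\big)\ \ge\ 4D+26h\mu-14h^2-12\mu^2\ =\ 4D+2(\mu-h)(7h-6\mu).
\]
If $h>0$, then $h\le\mu<\frac76h$ by the choice of $h$, because $\mu\le w(J)$. So the right side is non-negative. If $h=0$, then $\mu<\frac13$, and $D=Q\ge\mu$ because all weights are at least $1$. The right side is then at least $4\mu-12\mu^2\ge0$. This proves \eqref{eq:goal}.

Multiply \eqref{eq:goal} by $d_{iP}$ and sum over all $i$ and $P\in\calP_i$. By Lemma~\ref{lem:cost} and \ref{p:marginal}, the left side becomes the expected cost of our schedule. The right side becomes $13/9$ times the LP value, which is at most $13/9$ times the optimum by Lemma~\ref{lem:valid}. So the algorithm is a randomized $13/9$-approximation.

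Finally, we remove the randomness. By Lemma~\ref{lem:cost}, the cost is a quadratic polynomial in the assignment indicators, so each of its terms depends on at most two classes. By \ref{p:independent}, we can therefore compute the expected cost in polynomial time, also after fixing the outcomes of some classes. Fix the classes one at a time, each to the outcome in its support that minimizes the conditional expected cost. The expectation never increases, so the final schedule costs at most $13/9$ times the optimum. \qed

\begin{thebibliography}{99}\small

\bibitem{ASV26} M.~von Aspern, A.~S. Schulz and E.~Vairo. Via a new LP relaxation: stronger performance guarantees for WSEPT, and an LP-based proof of Kawaguchi \& Kyan. arXiv:2611.30731, 2026.

\bibitem{BSS} N.~Bansal, A.~Srinivasan and O.~Svensson. Lift-and-round to improve weighted completion time on unrelated machines. In \emph{STOC}, 2016. arXiv:1511.07826.

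\bibitem{FHL26} Y.~Feng, W.~Hu and S.~Li. New convex programming technique for Nash social welfare and scheduling. arXiv:2604.24120, 2026.

\bibitem{Har24} D.~G. Harris. Dependent rounding with strong negative-correlation, and scheduling on unrelated machines to minimize completion time. In \emph{SODA}, 2024. Extended version: arXiv:2308.07476.

\bibitem{HLRV26} D.~G. Harris, G.~Z. Li, N.~Raju and R.~Valieva. The Dirichlet mechanism for rounding with strong negative correlation, with applications. arXiv:2605.25078, 2026.

\bibitem{HSW01} H.~Hoogeveen, P.~Schuurman and G.~J. Woeginger. Non-approximability results for scheduling problems with minsum criteria. \emph{INFORMS J. Comput.}, 13(2), 2001.

\bibitem{IL23} S.~Im and S.~Li. Improved approximations for unrelated machine scheduling. In \emph{SODA}, 2023. arXiv:2211.10398.

\bibitem{IS20} S.~Im and M.~Shadloo. Weighted completion time minimization for unrelated machines via iterative fair contention resolution. In \emph{SODA}, 2020. arXiv:2001.05015.

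\bibitem{KST17} C.~Kalaitzis, O.~Svensson and J.~Tarnawski. Unrelated machine scheduling of jobs with uniform Smith ratios. In \emph{SODA}, 2017. arXiv:1607.07631.

\bibitem{Li20} S.~Li. Scheduling to minimize total weighted completion time via time-indexed linear programming relaxations. \emph{SIAM J. Comput.}, 49(4), 2020. arXiv:1707.08039.

\bibitem{Li25} S.~Li. Approximating unrelated machine weighted completion time using iterative rounding and computer assisted proofs. In \emph{SODA}, 2025. arXiv:2404.04773.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SS02} A.~S. Schulz and M.~Skutella. Scheduling unrelated machines by randomized rounding. \emph{SIAM J. Discrete Math.}, 15(4), 2002.

\bibitem{SeS99} J.~Sethuraman and M.~S. Squillante. Optimal scheduling of multiclass parallel machines. In \emph{SODA}, 1999.

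\bibitem{ST93} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming}, 62, 1993.

\bibitem{Sku01} M.~Skutella. Convex quadratic and semidefinite programming relaxations in scheduling. \emph{J. ACM}, 48(2), 2001.

\bibitem{Smi56} W.~E. Smith. Various optimizers for single-stage production. \emph{Naval Res. Logist. Quart.}, 3, 1956.

\bibitem{SW13} M.~Sviridenko and A.~Wiese. Approximating the configuration-LP for minimizing weighted sum of completion times on unrelated machines. In \emph{IPCO}, 2013.

\bibitem{TX26} W.~Tong and Y.~Xu. Cross-shift analysis for unrelated-machine weighted completion time: a $(1.3168+\varepsilon)$-approximation. arXiv:2608.15496, 2026.

\end{thebibliography}
\end{document}
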